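\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ty}{\infty}
\newcommand{\aA}{{\cal A}}
\newcommand{\BB}{{\cal B}}
\newcommand{\HH}{{\cal H}}
\newcommand{\RR}{{\cal R}}
\newcommand{\TT}{{\cal T}}
\newcommand{\XX}{{\cal X}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}
\newcommand{\ii}{{\textup i}}
\newcommand{\id}{{\textup{id}}}
\newcommand{\SDiff}{{\textup{SDiff}}}
\newcommand{\tm}{{\mathfrak t}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lspan}{span}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
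\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exact controllability of Lagrangian trajectories of the 3D Navier--Stokes system by a finite-dimensional force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The velocity of a viscous fluid on the three-dimensional torus and the flow generated by it are known to be approximately controllable by a finite-dimensional force. We show that the flow is exactly controllable. There is a fixed finite-dimensional space of forces with which the particles can be rearranged, in any time, according to any smooth volume-preserving diffeomorphism isotopic to the identity, while the velocity is brought arbitrarily close to a given field. The profiles of the forces may have any finite smoothness. We also show that they cannot all be infinitely smooth, and that no finite-dimensional force reaches all smooth velocities exactly. The proofs use a Newton scheme for infinite products of shears and an entropy estimate.
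\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We consider the Navier--Stokes (NS) system on the torus $\T^3=\R^3/2\pi\Z^3$:
\begin{align}
\p_t u-\nu\Delta u+\lag u,\nabla\rag u+\nabla p&=h(t,x)+\eta(t,x),\quad \diver u=0,\label{0.1}\\
u(0)&=u_0.\label{0.2}
\end{align}
Here $\nu>0$ is the viscosity, $h$ is a prescribed force, and $\eta$ is a control with values in a finite-dimensional space $E$ of vector fields. The particles of the fluid move according to the equation $\dot x=u(t,x)$, whose flow is denoted by $\phi^u_t$. For $1\le m\le\ty$, let $\SDiff^m$ be the path component of the identity in the group of volume-preserving $C^m$-diffeomorphisms of $\T^3$.

Nersesyan \cite{Ner15} proved that a control acting on a few Fourier modes brings the pair $(u(T),\phi^u_T)$ arbitrarily close to a prescribed pair $(u_1,\psi)$. We ask whether either of these two approximations can be replaced by an equality. The answer is positive for the flow and negative for the velocity. The positive part reads as follows (see Theorem \ref{T:main} for a version with data of finite smoothness).

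\begin{mtheorem}
For any $k\ge3$, there is a finite-dimensional space $E$ of divergence-free fields of class $H^{k+1}$ with the following property. Let $\nu,T,\e>0$, let $u_0,u_1,h$ be smooth, divergence-free and of zero space average, and assume that $h$ vanishes on some subinterval of $[0,T]$ (for instance, $h=0$). Then, for any $\psi\in\SDiff^\ty$, there are a control $\eta\in L^\ty([0,T],E)$ and a strong solution $u$ of \eqref{0.1}, \eqref{0.2} such that
$$
\phi^u_T=\psi,\qquad \|u(T)-u_1\|_{H^k}<\e.
$$
\end{mtheorem}

Thus finitely many bounded functions of time suffice to send every particle exactly to its prescribed position. If $h=0$, the fluid can in addition be left exactly at rest. Between two states of rest, the result also holds for the Euler system. Theorem \ref{T:neg} shows that three features of the statement are unavoidable.
\begin{itemize}
\item One cannot take $\e=0$. For any finite-dimensional $E$, a generic smooth velocity is not attainable.
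\item One cannot take $k=\ty$. If $E$ consists of smooth fields, in particular of trigonometric polynomials, then some smooth $\psi$ are not attainable.
\item The space $E$ must contain fields of non-zero average (ours contains the constants). Otherwise translations cannot even be approximated. The main theorem of \cite{Ner15}, where all fields have zero average, should therefore be read as a statement about maps $\psi$ with zero mean displacement.
\end{itemize}
We do not know whether the assumption on $h$ can be dropped. For general $h$ or rough data, our space $E$ gives only approximate controllability (Remark \ref{R:appr}). No attempt is made to minimise $\dim E$.

\smallskip
The control of fluids by finite-dimensional forces originates in the papers of Agrachev and Sarychev \cite{AS05,AS06}. Shirikyan proved approximate controllability of the velocity in 3D \cite{Shi06} and exact controllability of its finite-dimensional projections \cite{Shi07}. He also showed, by comparing entropies, that the 2D Euler system is not exactly controllable in H\"older spaces \cite{Shi08}. More recently, approximate tracking for the 2D Euler system was obtained by Koike, Nersesyan, Rissel and Tucsnak \cite{KNRT25}, and approximate controllability by finitely many forces supported in a small ball by Buffe, Duca and Parada \cite{BDP26}. Huang, Huang, Liu and Zhuo \cite{HHLZ26} found the least number of actuators needed for stabilisation at a given rate. Exact controllability of the velocity to trajectories by infinite-dimensional localised forces goes back to Fursikov and Imanuvilov \cite{FI99}.

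On the Lagrangian side, Glass and Horsin \cite{GH10,GH12} and Liao, Sueur and Zhang \cite{LSZ20} approximately control the shape of a set of particles from the boundary. Agrachev and Kazandjian \cite{AK26} study approximate controllability on the group of volume-preserving diffeomorphisms of a torus. Agrachev and Caponigro \cite{AC09} obtain exact controllability on groups of diffeomorphisms, but their vector fields are multiplied by arbitrary smooth functions of $x$, so the controls are infinite-dimensional. We are not aware of an earlier result in which the whole flow is controlled exactly by finitely many functions of time.

\smallskip
Let us outline the proof. If $V$ is a finite-dimensional space of divergence-free fields, then every path in $V$ solves the NS system with a force in a slightly larger finite-dimensional space. The core of the paper is the construction of a space $V$ whose paths generate all of $\SDiff^\ty$ (Theorem \ref{T:flow}). It is spanned by the constants and twelve shear fields with sparse, polynomially decaying spectrum. A short translation with a modulated amplitude extracts one harmonic from such a field, and two high harmonics combine into an arbitrary low one. Parallel shears commute, so these operations leave only smooth errors and can be inverted linearly. In this way every small shear is realised exactly and quickly. A Newton scheme with smoothing, in the manner of Moser \cite{Mos61}, then writes a diffeomorphism as an infinite product of shears of finite total duration.

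To use this construction, we first stop the fluid (Proposition \ref{P:null}). This is done by the Lebeau--Robbiano iteration \cite{LR95} with an actuator that moves relative to the fluid; cf.\ \cite{Kha01} for mobile controls. The use of commutators of shears is classical (see, e.g., \cite{And90}), and a single profile encoding infinitely many waves also appears in \cite{HHLZ26}. The negative result for the velocity combines the entropy method of \cite{Shi08} and the squeezing property of Foias and Temam \cite{FT79} with a separation of variables in the Picard iterates.

\subsection*{Notation}

We write $J_T=[0,T]$ and denote by $\|\cdot\|_m$ the norm of $H^m(\T^3,\R^3)$. The subspace of divergence-free fields is $\HH^m$, and $H^m_\sigma\subset\HH^m$ consists of those with zero average; $C^\ty_\sigma=\bigcap_mH^m_\sigma$. The projection $\Pi$ onto $\HH^0$ preserves constants. We set
$$
L=-\Delta,\quad B(u,v)=\Pi\lag u,\nabla\rag v,\quad B(u)=B(u,u),
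$$
and $\XX_{T,m}=C(J_T,\HH^m)\cap L^2(J_T,\HH^{m+1})$. The Fourier coefficients of $z$ are $\hat z(n)$, and $P_N$ is the projection onto the frequencies $|n|\le N$. The vectors $e_1,e_2,e_3$ of the standard basis are identified with constant fields. A \emph{shear} is a field $F(x_a,x_b)e_c$, where $(a,b,c)$ is a permutation of $(1,2,3)$. The time-one map of a shear $Y$ is $\id+Y$.

\section{Preliminaries}

\subsection{Particle trajectories}

If $u\in L^1(J_T,C^m)$ is divergence-free and $m\ge1$, then $t\mapsto\phi^u_t$ is a continuous path in $\SDiff^m$. Let $V$ be a finite-dimensional normed space of divergence-free $C^1$ fields containing the constants. A \emph{motion of duration} $\tau$ is a Lipschitz path $w:J_\tau\to V$ such that $w(0)=w(\tau)=0$ and $|\dot w|\le1$. For a map $g:\T^3\to\T^3$, let $\tm(g)\in[0,\ty]$ be the infimum of the durations of the motions with $\phi^w_\tau=g$.

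\begin{lemma}\label{L:time}
\begin{enumerate}
\item[(i)] We have $\tm(g^{-1})=\tm(g)$ for any diffeomorphism $g$.
\item[(ii)] If $g_1,g_2,\ldots$ is a finite or infinite sequence with $\sum\tm(g_j)<\ty$, then the products $g_j\circ\cdots\circ g_1$ converge uniformly to a map $g$, and $\tm(g)\le\sum\tm(g_j)$.
\item[(iii)] If $w:J_1\to V$ is Lipschitz and $w(0)=w(1)=0$, then $\tm(\phi^w_1)\le\|\dot w\|_{L^\ty}^{1/2}$. In particular, $\tm(\id+b)\le C|b|^{1/2}$ for $b\in\R^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), replace $w(t)$ by $-w(\tau-t)$. For (ii), concatenate motions whose durations have a sum close to $\sum\tm(g_j)$. The result is again a motion, and its flow is continuous in time. For (iii), note that $\tau^{-1}w(t/\tau)$ is a motion when $\tau^2\ge\|\dot w\|_{L^\ty}$, and that its flow at time $\tau$ is $\phi^w_1$.
\end{proof}

Fix an integer $S\ge1$. For $z\in C^S(\T^3,\R^3)$ and $N\ge1$, set
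$$
[z]_N=\max_{1\le|\alpha|\le S}N^{1-|\alpha|}\|\p^\alpha z\|_{L^\ty}.
$$
This quantity does not increase with $N$.

\begin{lemma}\label{L:comp}
Let $(\id+\zeta)\circ(\id+z)=\id+z'$ and $[z]_N\le1$. Then, with $C$ depending only on $S$,
$$
[z']_N\le[z]_N+C[\zeta]_N,\qquad \|z'-z-\zeta\|_{L^\ty}\le C[\zeta]_N\|z\|_{L^\ty}.
$$
\end{lemma}
\begin{proof}
We have $z'=z+\zeta\circ(\id+z)$. The change of variables $x\mapsto Nx$ reduces the first inequality to the case $N=1$, where it follows from the chain rule. The second is the mean value inequality.
\end{proof}

\subsection{Strong solutions}

After projection, \eqref{0.1} becomes
\begin{equation}\label{NS}
\dot u+\nu Lu+B(u)=h+\eta.
\end{equation}
Let $\nu>0$, $m\ge3$ and $\tau\le1$. The solution of $\dot z+\nu Lz=f$ satisfies
$$
\|z\|_{\XX_{\tau,m}}\le C\big(\|z(0)\|_m+\|f\|_{L^2(J_\tau,H^{m-1})}\big).
$$
Since $\|B(u,v)\|_{m-1}\le C\|u\|_m\|v\|_m$ (see \cite{CF88}), it follows that the operator $\BB(u,v)(t)=\int_0^te^{-\nu(t-t')L}B(u,v)(t')\,\dd t'$ obeys
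\begin{equation}\label{bil}
\|\BB(u,v)\|_{\XX_{\tau,m}}\le C\tau^{1/2}\|u\|_{C(J_\tau,H^m)}\|v\|_{C(J_\tau,H^m)}.
\end{equation}
Let $z$ solve the linear equation with the same data as \eqref{NS}, \eqref{0.2}. If $\tau^{1/2}\|z\|_{\XX_{\tau,m}}$ is small, then the unique solution $u=z-\BB(u,u)$ exists by the contraction principle, and
\begin{equation}\label{quad}
\|u-z\|_{\XX_{\tau,m}}\le C\|z\|^2_{\XX_{\tau,m}}.
\end{equation}

We shall also use moving frames. If $y\in W^{2,\ty}(J_T,\R^3)$ and
\begin{equation}\label{gal}
u(t,x)=\dot y(t)+v(t,x-y(t)),
\end{equation}
then $u$ solves \eqref{NS} with the force $\ddot y(t)+f(t,x)$ if and only if $v$ solves it with the force $f(t,x+y(t))$.

Let $E_0$ be the 12-dimensional space spanned by the fields $e_b\cos x_a$ and $e_b\sin x_a$, $a\ne b$. The following result is the velocity part of Theorems 2.2 and 4.1 in \cite{Ner15}; see also \cite{Shi06}.

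\begin{theorem}\label{T:known}
For any $\nu,T,\e>0$, $m\ge3$, $u_0,u_1\in H^m_\sigma$ and $h\in L^2(J_T,H^{m-1}_\sigma)$, there is $\eta\in C^\ty(J_T,E_0)$ such that \eqref{NS}, \eqref{0.2} has a solution $u\in\XX_{T,m}$ with $\|u(T)-u_1\|_m<\e$.
\end{theorem}

\section{Exact controllability of the flow}

We now state our results in full.

\begin{theorem}\label{T:main}
For any integer $k\ge3$, there are a finite-dimensional space $E\subset\HH^{k+1}$ and an integer $S\ge k$ such that the following holds for any $T>0$ and $\psi\in\SDiff^S$.
\begin{enumerate}
\item[(i)] Let $\nu,\e>0$, $u_0\in H^{S+2}_\sigma$, $u_1\in H^k_\sigma$, and let $h\in L^2(J_T,H^{S+1}_\sigma)$ vanish on a non-empty open subinterval of $J_T$. Then there is $\eta\in L^\ty(J_T,E)$ such that \eqref{NS}, \eqref{0.2} has a solution $u\in\XX_{T,k}$ with
$$
\phi^u_T=\psi,\qquad\|u(T)-u_1\|_k<\e.
$$
If $h=0$ and $u_1=0$, one can achieve $u(T)=0$.
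\item[(ii)] If $h=0$ and $u_0=0$, the equalities $\phi^u_T=\psi$ and $u(T)=0$ can be achieved for $\nu=0$ as well.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:neg}
Let $\nu,T>0$, $h=0$, and let $E\subset\HH^2$ be any finite-dimensional space. Call a trajectory any solution $u\in\XX_{T,3}$ of \eqref{NS} with $\eta\in L^2(J_T,E)$.
\begin{enumerate}
\item[(i)] The fields $u_1\in C^\ty_\sigma$ that are equal to $u(T)$ for some trajectory form a meagre subset of $C^\ty_\sigma$.
\item[(ii)] Suppose that $E\subset C^\ty$. Then, for a generic $F\in C^\ty(\T)$ of zero average, no trajectory with $u(0)=0$ satisfies $\phi^u_T=\id+F(x_1)e_2$.
\item[(iii)] Suppose that $E\subset H^2_\sigma$. Then, for any trajectory with $u(0)\in H^3_\sigma$ and any $b\in\R^3$, the uniform distance between $\phi^u_T$ and $\id+b$ is at least $\min\{\pi,\operatorname{dist}(b,2\pi\Z^3)\}$.
\end{enumerate}
\end{theorem}

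Theorem \ref{T:neg} is proved in Section \ref{S:neg}. Theorem \ref{T:main} rests on the next two results, established in Sections \ref{S:flow} and \ref{S:null}. The first of them does not involve the NS system.

\begin{theorem}\label{T:flow}
For any integer $k\ge3$, there are an integer $S\ge k$ and a space $V$ of divergence-free $C^{k+3}$ fields, with $\dim V\le15$ and containing the constants, such that $\tm(\psi)<\ty$ for every $\psi\in\SDiff^S$.
\end{theorem}

Let $\Pi_n$ be the orthogonal projection onto $n^\bot$, and define three real-analytic fields in $C^\ty_\sigma$ by
$$
Z_a(x)=\sum_{n\in\Z^3\setminus\{0\}}e^{-|n|}(\Pi_ne_a)\,e^{\ii\lag n,x\rag},\quad a=1,2,3.
$$
Let $E_1=\lspan\{e_a,Z_a:a=1,2,3\}$.

\begin{proposition}\label{P:null}
For any $\nu,T>0$ and $m\ge3$, there is $\delta>0$ with the following property. If $u_0\in H^m_\sigma$, $\|u_0\|_m\le\delta$ and $h=0$, then there is $\eta\in L^\ty(J_T,E_1)$ such that \eqref{NS}, \eqref{0.2} has a solution $u\in\XX_{T,m}$ with $u(T)=0$.
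\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $V$ and $S$ from Theorem \ref{T:flow} and set
$$
E=E_0+E_1+V+LV+\lspan\{B(X,Y):X,Y\in V\}\subset\HH^{k+1}.
$$

{\it Step~1}. Let $g\in\SDiff^S$. Rescaling a motion in time, we find on any given interval a Lipschitz path $w$ in $V$ that vanishes at both ends and whose flow over this interval is $g$. For any $\nu\ge0$, the function $u=w$ solves \eqref{NS} with $h=0$ and the bounded $E$-valued control $\eta=\dot w+\nu Lw+B(w)$. This proves (ii).

\smallskip
{\it Step~2}. Let $m=S+2$, and choose $0<t_1<t_2<t_3<T$ such that $h=0$ on $[t_1,t_3]$. By Theorem \ref{T:known} on $[0,t_1]$ and Proposition \ref{P:null} on $[t_1,t_2]$, we can steer $u_0$ to $u(t_2)=0$. Since $H^m\subset C^S$, the flow $g'$ of this solution over $[0,t_2]$ belongs to $\SDiff^S$.

Next, approximate $u_1$ in $H^k$ by a smooth field and apply Theorem \ref{T:known} on $[t_3,T]$. This gives a solution with $u(t_3)=0$ and $\|u(T)-u_1\|_k<\e$, whose flow $g''$ over $[t_3,T]$ also belongs to $\SDiff^S$. On $[t_2,t_3]$ we use Step~1 with $g=(g'')^{-1}\circ\psi\circ(g')^{-1}$. The concatenated solution has the required properties. If $h=0$ and $u_1=0$, we take $u=0$ on $[t_3,T]$.
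\end{proof}

\begin{remark}\label{R:appr}
For arbitrary $u_0,u_1\in H^k_\sigma$ and $h\in L^2(J_T,H^{k-1}_\sigma)$, the same space $E$ gives approximate controllability of the pair $(u(T),\phi^u_T)$ in $H^k\times C^1$. Indeed, the flow at time $T$ of a smooth divergence-free field has the form $\psi_0+b$, where $b\in\R^3$ and $\psi_0$ is the flow of a field of zero average. Take a smooth $y$ with $y(0)=\dot y(0)=\dot y(T)=0$ and $y(T)=b$. As $E_0$ is invariant under translations, Theorem 2.2 of \cite{Ner15} applies to the function $v$ in \eqref{gal}, with the targets $u_1(\cdot+b)$ and $\psi_0$.
\end{remark}

\section{Proof of Theorem \ref{T:flow}}\label{S:flow}

In this section the constants depend only on $k$, unless indicated otherwise. We put
$$
\kappa=2k+8,\qquad s=24\kappa+48,\qquad M=10s,\qquad S=10M+20.
$$

\subsection{The space $V$}

For each $j\ge1$, there are $3\cdot4^j\ge(2^j+1)^2$ integers $l$ with $4^j\le l<4^{j+1}$. We attach to them pairs $(p_l,q_l)\in\Z^2$ with $|p_l|,|q_l|\le2^{j-1}$, in such a way that every such pair occurs. In particular, $|p_l|,|q_l|\le\sqrt l/2$. Define two functions on $\T^2$ by
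$$
f_1(x_1,x_2)=\sum_{l\ge4}l^{-\kappa}\cos(l^2x_1+q_lx_2),\qquad
f_2(x_1,x_2)=\sum_{l\ge4}l^{-\kappa}\cos\big((l^2-p_l)x_1\big).
$$
Both are of class $C^{k+3}$. Let $V$ be spanned by the constants and the shears $f_1(x_a,x_b)e_c$ and $f_2(x_a,x_b)e_c$, where $(a,b,c)$ runs over all permutations of $(1,2,3)$.

\begin{lemma}\label{L:extr}
Let $f=\sum_l l^{-\kappa}\cos(\lambda_lx_1+\mu_lx_2)$ be either $f_1$ or $f_2$. For $l\ge4$ and $\theta\in\C$, there is $\Phi_{l,\theta}\in C^\ty(\T^2)$, depending $\R$-linearly on $\theta$, such that
\begin{gather}
\big\|\Phi_{l,\theta}-\re\big(\theta e^{\ii(\lambda_lx_1+\mu_lx_2)}\big)\big\|_{C^r}\le C_r|\theta|\,l^{-r}\quad\text{for all }r\ge0,\label{3.1}\\
\tm\big(\id+\Phi_{l,\theta}(x_a,x_b)e_c\big)\le Cl^{-1/4}\quad\text{if }|\theta|\le l^{-\kappa-2}.\label{3.2}
\end{gather}
When $f=f_2$, the function $\Phi_{l,\theta}$ depends only on its first argument.
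\end{lemma}
\begin{proof}
We may assume that $(a,b,c)=(1,2,3)$. Fix $\chi\in C^\ty_0(0,1)$ with integral $1$, let $\rho=l^{-1/2}$, and set
$$
\omega(y)=2l^\kappa\rho^{-1}\chi(y/\rho)\re(\theta e^{-\ii\lambda_ly}),\qquad
\Phi_{l,\theta}(x)=\int_0^\rho\omega(y)f(x_1+y,x_2)\,\dd y.
$$
With $\check\chi(\xi)=\int\chi(y)e^{\ii\xi y}\dd y$, we have
$$
\Phi_{l,\theta}=\sum_{l'\ge4}\Big(\frac l{l'}\Big)^\kappa\re\Big(\big[\theta\check\chi(\rho(\lambda_{l'}-\lambda_l))+\bar\theta\check\chi(\rho(\lambda_{l'}+\lambda_l))\big]e^{\ii(\lambda_{l'}x_1+\mu_{l'}x_2)}\Big).
$$
The term containing $\check\chi(0)=1$ is the harmonic in \eqref{3.1}. In every other term, the argument of $\check\chi$ has modulus at least $\rho(l+l')/2\ge(l+l')^{1/2}/2$. As $\check\chi$ decays faster than any power, \eqref{3.1} follows.

Now let $y(t)=\rho(3t^2-2t^3)$ and $w(t)=\dot y(t)\big(e_1+\omega(y(t))fe_3\big)$ for $t\in J_1$. Along a trajectory of $w$, the coordinate $x_1$ increases by $y(t)$ and $x_2$ is constant. Hence $\phi^w_1=\id+\rho e_1+\Phi_{l,\theta}e_3$. Moreover,
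$$
|\dot w|\le C\big(\rho+\rho\|\omega\|_{L^\ty}+\rho^2\|\omega'\|_{L^\ty}\big)\le C\big(\rho+|\theta|l^{\kappa+3/2}\big)\le C\rho
$$
if $|\theta|\le l^{-\kappa-2}$. Composing with the translation by $-\rho e_1$ and using Lemma \ref{L:time}, we obtain \eqref{3.2}.
\end{proof}

\subsection{Exact realisation of shears}

We first produce an arbitrary harmonic, with a smooth error.

\begin{lemma}\label{L:mode}
Let $n\in\Z^2\setminus\{0\}$ and $\Lambda\ge4|n|^2$. There are functions $\Theta_\theta\in C^\ty(\T^2)$, depending $\R$-linearly on $\theta\in\C$, such that
\begin{gather}
\big\|\Theta_\theta-\re\big(\theta e^{\ii\lag n,x\rag}\big)\big\|_{C^s}\le C|\theta|\Lambda^{-1},\label{3.3}\\
\tm\big(\id+\Theta_\theta(x_1,x_2)e_3\big)\le C\Lambda^{-1/4}\quad\text{if }|\theta|\le(16\Lambda)^{-2\kappa-4}.\label{3.4}
\end{gather}
\end{lemma}
\begin{proof}
Write $n=(p,q)$. The space $V$ is invariant under permutations of the coordinates, so we may assume that $q\ne0$. If $j$ is the least integer with $4^j\ge\Lambda$, then $|n|\le2^{j-1}$. Hence there is $l\in[\Lambda,16\Lambda]$ with $(p_l,q_l)=(p,q)$. Put
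$$
K=2s+3,\qquad\delta=l^{-\kappa-2},\qquad\theta_r=\frac{\theta\,e^{2\pi\ii r/K}}{\ii K{\sf J}_1(q\delta)},\quad r=1,\ldots,K,
$$
where ${\sf J}_\iota$ denotes the Bessel function of order $\iota$. We have $0<|q\delta|\le1/l$ and $|{\sf J}_1(q\delta)|\ge|q\delta|/4$, so $|\theta_r|\le|\theta|l^{\kappa+2}$.

Let $F_r(x_1,x_2)$ be the function given by Lemma \ref{L:extr} for $f_1$ and the amplitude $\theta_r$. Let $A_r(x_1)$ be the one given for $f_2$ and the amplitude $\delta e^{2\pi\ii r/K}$; it does not depend on $\theta$. Then
$$
(\id+A_re_2)^{-1}\circ(\id+F_re_3)\circ(\id+A_re_2)=\id+F_r(x_1,x_2+A_r(x_1))e_3.
$$
The product of these $K$ maps is $\id+\Theta_\theta e_3$, where
$$
\Theta_\theta(x)=\sum_{r=1}^KF_r(x_1,x_2+A_r(x_1)).
$$
Inequality \eqref{3.4} follows from \eqref{3.2} and Lemma \ref{L:time}.

To prove \eqref{3.3}, replace $F_r$ and $A_r$ by their leading harmonics. The $C^{s+1}$-norms of $A_r$ and $|\theta|^{-1}F_r$ are bounded by a fixed power of $l$. By \eqref{3.1}, the replacement therefore changes $\Theta_\theta$ by $O(|\theta|/l)$ in $C^s$. The Jacobi--Anger formula $e^{\ii z\cos\vartheta}=\sum_{\iota\in\Z}\ii^\iota{\sf J}_\iota(z)e^{\ii\iota\vartheta}$ shows that the resulting function is the real part of
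\begin{multline*}
\sum_{r=1}^K\theta_re^{\ii(l^2x_1+qx_2)}e^{\ii q\delta\cos((l^2-p)x_1+2\pi r/K)}\\
=\theta e^{\ii(l^2x_1+qx_2)}\sum_{\iota\equiv-1\ (\mathrm{mod}\ K)}\frac{\ii^\iota{\sf J}_\iota(q\delta)}{\ii{\sf J}_1(q\delta)}e^{\ii\iota(l^2-p)x_1}.
\end{multline*}
The term $\iota=-1$ equals $\theta e^{\ii(px_1+qx_2)}$. The others have $|\iota|\ge K-1$. Since $|{\sf J}_\iota(z)|\le|z|^{|\iota|}/|\iota|!$ for real $z$, their sum is bounded in $C^s$ by
$$
C|\theta|\sum_{\iota\ge K-1}\frac{l^{1-\iota}(\iota l^2)^s}{\iota!}\le C|\theta|\,l^{2s+2-K}=C|\theta|/l.\qedhere
$$
\end{proof}

\begin{proposition}\label{P:shear}
For every shear $Y$ with $\|Y\|_{C^s}\le1$, we have
$$
\tm(\id+Y)\le C\|Y\|_{C^s}^{1/s}.
$$
\end{proposition}
\begin{proof}
Let $Y=F(x_1,x_2)e_3\ne0$ and $\tau=\|F\|_{C^s}^{1/s}$. Splitting $Y$ into a fixed number of equal parts, we may assume that $\tau$ is small. For $n\in\Z^2\setminus\{0\}$, let $\Theta_{n,\theta}$ be given by Lemma \ref{L:mode} with $\Lambda=\Lambda_n:=\tau^{-4}|n|^{12}$. Define a linear operator on the real space $C^s(\T^2)$ by
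$$
\TT G=\hat G(0)+\sum_{n\ne0}\Theta_{n,\hat G(n)}.
$$
Since $G=\hat G(0)+\sum_{n\ne0}\re(\hat G(n)e^{\ii\lag n,x\rag})$, inequality \eqref{3.3} gives
$$
\|\TT G-G\|_{C^s}\le C\|G\|_{L^\ty}\sum_{n\ne0}\Lambda_n^{-1}\le\tfrac12\|G\|_{C^s}.
$$
Hence $F=\TT G$ for some $G$ with $\|G\|_{C^s}\le2\tau^s$. By the choice of $s$, for small $\tau$ we have
$$
|\hat G(n)|\le C\tau^s|n|^{-s}\le(16\Lambda_n)^{-2\kappa-4}.
$$
The map $\id+Fe_3$ is the product of the translation by $\hat G(0)e_3$ and the commuting maps $\id+\Theta_{n,\hat G(n)}e_3$. So \eqref{3.4} and Lemma \ref{L:time} yield
$$
\tm(\id+Y)\le C\tau^{s/2}+C\tau\sum_{n\in\Z^2\setminus\{0\}}|n|^{-3}\le C\tau.\qedhere
$$
\end{proof}

\subsection{Newton scheme}

Along a continuous path $\psi_t$ in $\SDiff^S$, the map $\psi_{t'}\circ\psi_t^{-1}$ is close to the identity in $C^S$ whenever $|t'-t|$ is small. By Lemma \ref{L:time}, it therefore suffices to prove that $\tm(\psi)<\ty$ for $\psi=\id+z_0$ with $\|z_0\|_{C^S}$ small.

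Let $N_0$ be large, and set $N_j=N_0^{(5/4)^j}$ and $\e_j=N_j^{-M}$ for $j\ge-1$. Assume that $\|z_0\|_{C^S}\le\e_0$. Starting from $g_0=\psi$, we construct volume-preserving $C^S$-diffeomorphisms $g_j=\id+z_j$ such that $g_{j+1}=\Gamma_j\circ g_j$ and
\begin{equation}\label{ind}
\|z_j\|_{L^\ty}\le\e_j,\qquad[z_j]_{N_{j-1}}\le1-2^{-j-1},\qquad\tm(\Gamma_j)\le CN_j^{-1}.
\end{equation}
This will complete the proof. Indeed, $\Gamma_j\circ\cdots\circ\Gamma_0=g_{j+1}\circ\psi^{-1}$ converges uniformly to $\psi^{-1}$, so $\tm(\psi)=\tm(\psi^{-1})\le\sum\tm(\Gamma_j)<\ty$.

Suppose that $g_j$ satisfies the first two inequalities in \eqref{ind}. We write $z,N,\e$ for $z_j,N_j,\e_j$. The constants below do not depend on $j$ or $N_0$.

\smallskip
{\it Step~1}. We have $|\hat z(n)|\le\e$ and, for $n\ne0$, also $|\hat z(n)|\le CN^{4S/5}|n|^{-S}$. Therefore
$$
\|z-P_Nz\|_{C^1}\le CN^{4-S/5}=C\e^2,\qquad\|\nabla z\|_{L^\ty}\le CN^4\e.
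$$
The identity $\det(I+\nabla z)=1$ now gives $\|\diver z\|_{L^\ty}\le CN^8\e^2$. It follows that the field $w=-\Pi P_Nz$ satisfies
\begin{equation}\label{3.6}
\|z+w\|_{L^\ty}\le CN^{11}\e^2.
\end{equation}

{\it Step~2}. Let us write $w$ as a sum of brackets $[Y,Z]=\lag Y,\nabla\rag Z-\lag Z,\nabla\rag Y$ of shears. Since $\hat w(n)\perp n$, we have
$$
w=\hat w(0)+\sum_{0<|n|\le N}\sum_{a<b}\re\Big(d_{n,a,b}\,(n_be_a-n_ae_b)e^{\ii\lag n,x\rag}\Big),
$$
where $d_{n,a,b}=|n|^{-2}(\hat w_a(n)n_b-\hat w_b(n)n_a)=O(\e)$. Let $c$ be the third index, and choose $\alpha\in\C$ with $\alpha^2=\ii d_{n,a,b}$. The complex shears
$$
Y=\alpha e^{\ii(n_bx_b+n_cx_c)}e_a,\qquad Z=\alpha e^{\ii n_ax_a}e_b
$$
satisfy $[Y,Z]=d_{n,a,b}(n_be_a-n_ae_b)e^{\ii\lag n,x\rag}$. Furthermore,
$$
\re[Y,Z]=[\re Y,\re Z]+[\im Z,\im Y].
$$
Thus $w=\hat w(0)+\sum_r[Y_r,Z_r]$, where the sum has at most $CN^3$ terms and $Y_r,Z_r$ are real shears whose derivatives of any order $i\le S$ are bounded by $C\e^{1/2}N^i$. Define $\zeta_r$ by
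$$
\id+\zeta_r=(\id-Z_r)\circ(\id-Y_r)\circ(\id+Z_r)\circ(\id+Y_r).
$$
Taylor's formula and Lemma \ref{L:comp} give
\begin{equation}\label{3.7}
\|\zeta_r-[Y_r,Z_r]\|_{L^\ty}\le CN^2\e^{3/2},\quad\|\zeta_r\|_{L^\ty}\le CN\e,\quad[\zeta_r]_N\le CN\e^{1/2}.
\end{equation}

{\it Step~3}. Let $\Gamma_j$ be the product, in any order, of the maps $\id+\zeta_r$ and the translation by $\hat w(0)$. By Proposition \ref{P:shear} and Lemma \ref{L:time},
$$
\tm(\Gamma_j)\le CN^3(\e^{1/2}N^s)^{1/s}=CN^{-1}.
$$
We apply the factors of $\Gamma_j$ to $g_j$ one at a time and use Lemma \ref{L:comp} with \eqref{3.7}. The seminorm $[\,\cdot\,]_N$ of the displacement grows in total by at most $CN^4\e^{1/2}$, which is less than $2^{-j-2}$ if $N_0$ is large. So it never exceeds~$1$, and $[z_{j+1}]_N\le1-2^{-j-2}$. The displacement itself remains bounded by $CN^4\e$. Hence
$$
\Big\|z_{j+1}-z-\hat w(0)-\sum_r\zeta_r\Big\|_{L^\ty}\le CN^3\cdot N\e^{1/2}\cdot N^4\e.
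$$
Together with \eqref{3.6} and \eqref{3.7}, this gives
$$
\|z_{j+1}\|_{L^\ty}\le C\big(N^8\e^{3/2}+N^{11}\e^2\big)\le\e^{5/4}=\e_{j+1},
$$
because $M\ge36$ and $N_0$ is large. This proves \eqref{ind} and Theorem \ref{T:flow}.\qed

\section{Proof of Proposition \ref{P:null}}\label{S:null}

We use controls $\eta=\ddot y+\sum_a\beta_a(t)Z_a$. In the frame \eqref{gal}, the equation reads
\begin{equation}\label{4.1}
\dot v+\nu Lv+B(v)=\sum_{a=1}^3\beta_a(t)Z_a(\cdot+y(t)).
\end{equation}
The path $y$ is provided by the following lemma.

\begin{lemma}\label{L:mom}
Let $N$ be a sufficiently large integer and $\tau=N^{-3}$. There is $y\in C^2(J_\tau,\R^3)$, with $|\ddot y|\le1$ and $y=\dot y=0$ at both ends, having the following property. For any numbers $d_n=\overline{d_{-n}}$, $n\in\Z^3$, $|n|\le N$, there is a real function $\beta$ such that
$$
\int_0^\tau\beta(t)e^{\ii\lag n,y(t)\rag+\nu|n|^2t}\,\dd t=d_n\ \text{ for }|n|\le N,\qquad\|\beta\|_{L^\ty}\le e^{CN\log N}\max|d_n|.
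$$
\end{lemma}
\begin{proof}
Let $r=N^{-50}$ and $Q=J_\tau\times[0,r]^3$. Dividing each side into $N^5$ equal parts, we split $Q$ into $N^{20}$ cells. Each of the $N^5$ time intervals has length $N^{-8}$ and corresponds to $N^{15}$ cells. We cut it into $N^{15}$ pieces of length $N^{-23}$, one for each of these cells. On each piece, $y$ goes from $0$ to the spatial centre of the cell, stays there during the middle third, and returns to $0$. This can be done with $|\ddot y|\le CrN^{46}\le1$. The curve $(t,y(t))$ then spends a time at least $N^{-23}/3$ in every cell.

Consider a function $F(t,\xi)=\sum_{|n|\le N}c_ne^{\ii\lag n,\xi\rag+\nu|n|^2t}$, and let $A=\sup_Q|F|$. We first bound the coefficients by $A$. The values of $F(0,\cdot)$ at the points $\frac r{2N}(j_1,j_2,j_3)$, $0\le j_a\le2N$, are obtained from $(c_n)$ by the tensor product of three Vandermonde matrices. Their nodes $e^{\ii jr/(2N)}$, $|j|\le N$, are at mutual distances at least $r/(4N)$. By Lagrange's formula, $|c_n|\le(8N/r)^{6N}A$, so
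\begin{equation}\label{4.2}
\sum|c_n|\le e^{CN\log N}A.
\end{equation}

Let $P$ be the Taylor polynomial of $F$ of degree $N^2$ at the origin. The exponents $\ii\lag n,\xi\rag+\nu|n|^2t$ have modulus at most $1/2$ on $Q$. Therefore, for large $N$,
$$
\sup_Q|F-P|\le2^{-N^2}\sum|c_n|\le A/10.
$$
By Markov's inequality, applied in each of the four variables, the oscillation of $P$ on a cell is at most $8N^4\cdot N^{-5}\sup_Q|P|\le A/10$. It follows that $|F|\ge A/2$ on a whole cell. Combining this with \eqref{4.2}, we get
$$
\sum|c_n|\le e^{CN\log N}\int_0^\tau|F(t,y(t))|\,\dd t.
$$
Hence $F(\cdot,y(\cdot))\mapsto\sum c_nd_n$ is a well-defined functional on a subspace of $L^1(J_\tau)$, of norm at most $e^{CN\log N}\max|d_n|$. By the Hahn--Banach theorem, it is represented by a complex function in $L^\ty$ with the same bound. Since $d_n=\overline{d_{-n}}$, the real part of this function has the required properties.
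\end{proof}

Let $N$ be large, and let $v_0\in H^m_\sigma$ satisfy $\|v_0\|_m\le e^{-N^{5/4}}$. Apply Lemma \ref{L:mom} to each component of the vectors $d_n=-e^{|n|}\hat v_0(n)$. This gives $y$ and $\beta=(\beta_1,\beta_2,\beta_3)$, which we extend by zero to the interval $[0,\tau']$, where $\tau'=N^{-3}+N^{-1/2}$. Let $z$ be the solution of \eqref{4.1} without the term $B$, with $z(0)=v_0$. It has zero average, and
$$
\|\beta\|_{L^\ty}+\|z\|_{\XX_{\tau',m}}\le\vartheta_N:=e^{CN\log N-N^{5/4}}.
$$
For $0<|n|\le N$, we have
$$
\hat z(\tau,n)=e^{-\nu|n|^2\tau}\big(\hat v_0(n)+e^{-|n|}\Pi_nd_n\big)=0,
$$
because $\hat v_0(n)\perp n$. Thus $\|z(\tau')\|_m\le\vartheta_Ne^{-\nu N^{3/2}}$. By \eqref{quad}, equation \eqref{4.1} has a solution $v$ with $v(0)=v_0$ and $\|v\|_{\XX_{\tau',m}}\le2\vartheta_N$, and
$$
\|v(\tau')\|_m\le\vartheta_Ne^{-\nu N^{3/2}}+C\vartheta_N^2\le e^{-(3N/2)^{5/4}}.
$$
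The last inequality holds for large $N$, since $(3/2)^{5/4}<2$. At the times $0$ and $\tau'$, the function $u$ given by \eqref{gal} coincides with $v$.

We iterate this construction with $N_{j+1}=\lfloor3N_j/2\rfloor$. Choose $N_0$ so large that the total time $T'=\sum(N_j^{-3}+N_j^{-1/2})$ is less than $T$, and put $\delta=e^{-N_0^{5/4}}$. The control is bounded. As $\sum\vartheta_{N_j}<\ty$ and $|\dot y|\le N_j^{-3}$ at the $j$-th step, we have $u\in L^2(J_{T'},H^{m+1})$ and $u(t)\to0$ in $H^m$ as $t\to T'$. It remains to extend $u$ and $\eta$ by zero to $[T',T]$.\qed

\section{Proof of Theorem \ref{T:neg}}\label{S:neg}

For $R\ge1$, call a trajectory \emph{$R$-bounded} if $\|\eta\|_{L^2(J_T,E)}+\|u\|_{C(J_T,H^3)}\le R$. Every trajectory is $R$-bounded for some integer $R$.

\subsection{Attainable velocities}

Let $\aA_R$ be the set of the values $u(T)$ of $R$-bounded trajectories. Assertion (i) follows from the next estimate.

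\begin{proposition}\label{P:ent}
For any $R\ge1$ and $\delta\in(0,1)$, there is $C>0$ such that, for all small $\e>0$, the set $\aA_R$ can be covered by $\exp(\e^{-\delta})$ balls of radius $C\e$ in $L^2$.
\end{proposition}

Indeed, suppose that the $L^2$-closure of $\aA_R$ contains a non-empty open subset of $C^\ty_\sigma$. Then, for some $m\ge1$, $c>0$ and every $N\ge1$, it contains a translate of the $L^2$-ball of radius $cN^{-m}$ in the space $P_NH^0_\sigma$, whose dimension is at least $N$. At least $2^N$ balls of radius $cN^{-m}/2$ are needed to cover such a ball. This contradicts the proposition if $\delta<1/m$. Hence each set $\aA_R\cap C^\ty_\sigma$ is nowhere dense in $C^\ty_\sigma$, which proves (i).

\begin{proof}[Proof of Proposition \ref{P:ent}]
The constants in this proof may depend on $\nu,E,R$ and $\delta$. Set $\tau=\e^{\delta/4}$, and shift the interval $[T-\tau,T]$ to $J_\tau$. Consider all initial states $v\in\HH^3$ and controls $\eta$ such that $\|v\|_3\le R$ and $\|\eta\|_{L^2(J_\tau,E)}\le R$. For small $\e$, the corresponding solutions $u$ exist and are uniformly bounded in $C(J_\tau,H^3)$. Let $\RR(v,\eta)=u(\tau)$. The set $\aA_R$ lies in the range of $\RR$.

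\smallskip
{\it Step~1}. We approximate the Stokes semigroup by a short sum with separated variables. If $\lambda\in[2^j,2^{j+1})$ and $\lambda_j=3\cdot2^{j-1}$, then $|1-\lambda/\lambda_j|\le1/3$ and
$$
e^{-\nu t\lambda}=\sum_{r\ge0}\frac{(\nu t\lambda_j)^r}{r!}e^{-\nu t\lambda_j}\Big(1-\frac\lambda{\lambda_j}\Big)^r.
$$
The terms with $r>D$ contribute at most $3^{-D}$, uniformly in $t\ge0$. We use this with $\lambda=|n|^2$ for $0<|n|\le\e^{-2}$ and with $D=\lceil3|\log\e|\rceil$. We keep the zero frequency and discard the frequencies $|n|>\e^{-2}$. The result is an operator
$$
\Sigma(t)=\sum_\beta b_\beta(t)M_\beta.
$$
The sum has at most $C|\log\e|^2$ terms, $0\le b_\beta\le1$, and each $M_\beta$ is a Fourier multiplier bounded by $1$ and supported in $|n|\le\e^{-2}$. For the discarded frequencies, $|n|^{-1/2}\le\e$. Consequently, for $0<t\le1$,
\begin{equation}\label{5.1}
\|(e^{-\nu tL}-\Sigma(t))f\|_2\le C\e\min\big\{\|f\|_3,\ t^{-1/4}\|f\|_2,\ t^{-3/4}\|f\|_1\big\}.
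\end{equation}

{\it Step~2}. We claim that the controls can be divided into at most $\exp(|\log\e|^C)$ classes in such a way that
\begin{equation}\label{5.2}
\|\RR(v,\eta)-\RR(v,\eta')\|_0\le C\e
\end{equation}
for all $v$, whenever $\eta$ and $\eta'$ are in the same class.

Let $z$ be the solution of the linear equation with data $(v,\eta)$, and consider the Picard iterates $u^0=0$, $u^{i+1}=z-\BB(u^i,u^i)$. By \eqref{bil}, we have
$$
\|u-u^I\|_{C(J_\tau,H^3)}\le C(C\tau^{1/2})^I\le\e
$$
for a fixed integer $I>8/\delta$ and small $\e$. Define $\tilde u^i$ by the same recursion, with $e^{-\nu tL}$ replaced by $\Sigma(t)$ in both $z$ and $\BB$. Using \eqref{5.1} and the inequalities $\|B(f,f')\|_1\le C\|f\|_2\|f'\|_2$ and $\|e^{-\nu tL}f\|_2\le Ct^{-1/2}\|f\|_1$, we get by induction on $i\le I$ that
$$
\sup_{t\in J_\tau}\|\tilde u^i(t)-u^i(t)\|_2\le C\e.
$$

A second induction shows that, for $i\le I$,
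$$
\tilde u^i(t)=\sum_\alpha\gamma_\alpha(t,\eta)\,U_\alpha(v),
$$
where the sum has at most $|\log\e|^C$ terms, the scalars $\gamma_\alpha$ do not depend on $v$, the fields $U_\alpha$ do not depend on $t$ or $\eta$, and $|\gamma_\alpha|\le C$, $\|U_\alpha\|_2\le\e^{-C}$. To see this, write $\eta=\sum\eta_\iota(t)X_\iota$ in a basis of $E$, and let $*$ denote convolution on $[0,t]$. The linear part is a sum of terms $b_\beta M_\beta v$ and $(b_\beta*\eta_\iota)M_\beta X_\iota$. The quadratic part is a sum of terms $(b_\beta*(\gamma_\alpha\gamma_{\alpha'}))M_\beta B(U_\alpha,U_{\alpha'})$.

We now take $i=I$ and classify the controls by the values of the numbers $\gamma_\alpha(\tau,\eta)$, rounded to a sufficiently high fixed power of $\e$. This gives \eqref{5.2} with the stated number of classes.

\smallskip
{\it Step~3}. Fix $\eta$, and let $w$ be the difference of the solutions issued from two states $v$ and $v'$. With $N=1/\tau$, we claim that
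\begin{equation}\label{5.3}
\|w(\tau)\|_0\le2\|P_Nw(\tau)\|_0+\e.
\end{equation}
Assume that $\|w(\tau)\|_0>2\|P_Nw(\tau)\|_0$. Then $w$ does not vanish on $J_\tau$, by uniqueness. Put $A=L+1$. Since both solutions are bounded in $H^3$, we have $\dot w+\nu Aw=f$ with $\|f\|_0\le C\|A^{1/2}w\|_0$. The quotient $\mu=\|A^{1/2}w\|_0^2/\|w\|_0^2$ satisfies $\mu(\tau)\ge N^2/2$ and
$$
\frac{\dot\mu}2=\frac{-\nu\|(A-\mu)w\|_0^2+(f,(A-\mu)w)_{L^2}}{\|w\|_0^2}\le\frac{\|f\|_0^2}{4\nu\|w\|_0^2}\le C\mu.
$$
Hence $\mu\ge cN^2$ on $J_\tau$. Moreover,
$$
\frac{\dd}{\dd t}\log\|w\|_0\le-\nu\mu+C\mu^{1/2}\le-\nu\mu/2+C.
$$
It follows that $\|w(\tau)\|_0\le Ce^{-c'N^2\tau}=Ce^{-c'/\tau}\le\e$, which proves \eqref{5.3}.

By \eqref{5.3}, for each fixed $\eta$ the set of the values $\RR(v,\eta)$ can be covered by $(C/\e)^{CN^3}$ balls of radius $3\e$. Choose one control in each class of Step~2. Then the whole range of $\RR$ is covered by
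$$
\exp\big(|\log\e|^C+C\e^{-3\delta/4}|\log\e|\big)\le\exp(\e^{-\delta})
$$
balls of radius $C\e$.
\end{proof}

\subsection{Attainable flows}

Let us prove (ii). If $E\subset C^\ty$ and $u(0)=0$, then $u$ is smooth in $x$, and the standard energy estimate gives
$$
\frac{\dd}{\dd t}\|u\|_m\le C_m\|u\|_3\|u\|_m+\|\eta\|_m\quad\text{for all }m\ge3.
$$
So the $R$-bounded trajectories issued from rest are uniformly bounded in each $H^m$, and their flows are uniformly bounded in each $C^m$. The corresponding functions $F$ form a bounded subset of the Fr\'echet space of smooth functions of zero average. This space is not normable, so its bounded subsets are nowhere dense. Taking the union over $R$, we obtain (ii).

Finally, under the assumptions of (iii), $u(t)$ has zero average for all $t$. Lift the flow to $\R^3$ and write $\phi^u_t=\id+z_t$, where $z_t$ is periodic. As the flow preserves volume,
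$$
\frac{\dd}{\dd t}\int_{\T^3}z_t\,\dd x=\int_{\T^3}u(t,\phi^u_t(x))\,\dd x=0,
$$
so $z_T$ has zero average. Suppose that the uniform distance $\rho$ between $\phi^u_T$ and $\id+b$ is less than $\pi$. By connectedness, all the values of $z_T-b$ lie in a single closed ball of radius $\rho$ centred at a point of $2\pi\Z^3$. Their average $-b$ lies in the same ball. Thus $\rho\ge\operatorname{dist}(b,2\pi\Z^3)$, and the proof is complete.\qed

\end{document}
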